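\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\GG}{\mathcal{G}}

\numberwithin{equation}{section}

\begin{document}

\title[Least-perimeter partitions into four regions]{Least-perimeter
partitions of the disk into four regions of given areas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the shortest partition of the unit disk into four regions of
arbitrary given areas is unique: it is the tree of five circular arcs of
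Figure~\ref{fig:graphs}(a), with the two smallest areas in the triangles. This
confirms a conjecture of Ca\~nete and Ritor\'e. We also show that four is the
largest number of regions for which the solution is always a tree, and we
disprove their conjectures for five and six regions.
\end{abstract}

\maketitle

\section*{Introduction}

A soap froth in a flat round dish tends to reduce the length of its walls, while
each bubble keeps its area. The corresponding variational problem asks for the
shortest way of dividing a disk $D$ into $n$ regions of prescribed areas. The
regions are not required to be connected.

In this paper we solve the problem for $n=4$ and all areas. We prove in
Theorem~\ref{te:main} that the only solution, up to isometries of the disk, is
the configuration of Figure~\ref{fig:graphs}(a). It consists of five circular
arcs or segments, which meet at $120$ degrees in two interior vertices and reach
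$\ptl D$ orthogonally. The two triangular regions enclose the two smallest areas.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.35]
\draw (0,0) circle (1);
\draw[thick] (-0.5,0)--(0.3,0);
\draw[thick] (0.3,0) to[out=60,in=214.5] (34.5:1);
\draw[thick] (0.3,0) to[out=-60,in=145.5] (-34.5:1);
\draw[thick] (-0.5,0) to[out=120,in=-21.8] (158.2:1);
\draw[thick] (-0.5,0) to[out=240,in=21.8] (201.8:1);
\node at (-0.78,0) {$1$}; \node at (0.7,0) {$2$};
\node at (-0.05,0.5) {$3$}; \node at (-0.05,-0.5) {$4$};
\node at (0,-1.25) {(a)};
\begin{scope}[xshift=3cm]
\draw (0,0) circle (1);
\foreach \a in {90,210,330}{
 \draw[thick] (\a:0.4)--(\a:1);
 \draw[thick] (\a:0.4) to[bend right=30] ({\a+120}:0.4);}
\node at (0,0) {$1$};
\node at (0,-1.25) {(b)};
\end{scope}
\begin{scope}[xshift=6cm]
\draw (0,0) circle (1);
\foreach \a in {45,135,225,315}{
 \draw[thick] (\a:0.22)--(\a:1);
 \draw[thick] (\a:0.22) to[bend right=15] ({\a+90}:0.22);}
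\node at (0,-1.25) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) The solution for four areas. (b) The other candidate with four
connected regions. (c) A graph with five regions that is shorter than every
stationary tree with the same areas}
\label{fig:graphs}
\end{figure}

Solutions exist and are regular by the work of F.~Morgan~\cite{morgan}. For
$n=2$ the solution is an arc orthogonal to $\ptl D$. A.~Ca\~nete and
M.~Ritor\'e~\cite{CR} proved that for $n=3$ it consists of three arcs with a
common vertex. They conjectured that a single combinatorial type solves the
problem for all areas in each of the cases $n=4$, $5$, $6$
\cite[Conjectures~5.2--5.4]{CR}. Our theorem proves the first of these
conjectures, and we show that the other two are false. In fact, for every
$n\ge5$ there are areas for which no solution is a tree.

Numerical candidates were obtained by S.~J.~Cox~\cite{cox} for equal areas, and
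by F.~J.~Headley and Cox~\cite{HC} for two different areas, assuming connected
regions. The computations in \cite{HC} agree with our theorem for $n=4$, and
they already indicate a change of type for $n=6$. For $n=5$ they produce only
trees, but they do not include the case used here, of one small region and four
large ones.

In the plane, the double bubble problem was solved by J.~Foisy et
al.~\cite{foisy} and the triple bubble problem by W.~Wichiramala~\cite{W}. Four
equal areas were treated by E.~Paolini, A.~Tamagnini and V.~M.~Tortorelli
\cite{PTa}, \cite{PTo}. After the work of E.~Milman and J.~Neeman~\cite{MN},
proofs of the multi-bubble conjecture for at most $d+2$ cells in $\rr^d$ and
$\mathbb S^d$ have recently appeared, see \cite{wang-s}, \cite{LWXZ}. In that
range any two cells of the solution are adjacent. The analogous property in the
disk, with $\ptl D$ counted as one more cell, cannot hold beyond three regions.

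The main difficulty is to prove that the regions are connected. We do not use the
second variation, on which \cite{CR} is based. Instead, we write the length of
the candidate as a concave function $J$ of the areas, and we look at areas for
which the least length falls furthest below $J$. If a region were disconnected
there, we could give its smallest component to a neighbouring region, and for
some neighbour the length would drop more than $J$ does. Comparing all areas at
once is the idea of G.~Lawlor's unification method~\cite{lawlor}. Z.~Wang
\cite{wang-h} has applied that method to triple bubbles in the hyperbolic plane,
and he also uses relabelling of components and pressures as coordinates. The new
ingredients here are the description of $J$ in the disk, the estimate in
Proposition~\ref{prop:key}, and the comparison in
Proposition~\ref{prop:triangle}.

The paper is arranged as follows. Section~\ref{sec:pre} contains definitions and
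known facts. In Section~\ref{sec:trees} we parametrize the candidates by their
pressures and introduce $J$, whose increments are estimated in
Section~\ref{sec:bound}. In Section~\ref{sec:non} we discard the remaining
configurations, and in Section~\ref{sec:proof} we prove the main theorem.
Section~\ref{sec:five} contains the counterexamples. We close with the questions
that remain open.

\section{Preliminaries}
\label{sec:pre}

\subsection{Notation}
Let $D\subset\rr^2$ be the closed unit disk. The \emph{length} $L$ of a partition
of $D$ into sets of finite perimeter $R_1,\dots,R_n$, called \emph{regions}, is
half the sum of their perimeters in the open disk. We write $A_i$ for the area of
$R_i$. For $a_i\ge0$ with $\sum a_i=\pi$, the \emph{isoperimetric profile} $I(a)$
is the infimum of the lengths of the partitions with areas $a=(a_1,\dots,a_n)$.
By compactness in $BV$, the infimum is attained and $I$ is lower semicontinuous.

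A \emph{stationary graph} $C\subset D$ is a finite graph of circular arcs or
segments, separating regions $R_i$, with the following properties. The edges meet
in threes at $120$ degrees inside $D$, and they reach $\ptl D$ orthogonally and
one at a time. Moreover, there are \emph{pressures} $p_i$, defined up to a common
additive constant, such that the curve $C_{ij}$ between $R_i$ and $R_j$ has
curvature $p_i-p_j$ with respect to the normal $N_{ij}$ pointing into $R_i$.

A \emph{component} is a connected component of a region. A \emph{chord} is an arc
or segment orthogonal to $\ptl D$ at both ends. A stationary tree is a
\emph{standard graph} if it has one interior vertex, and an \emph{H-graph} if it
has two.

\subsection{Variational formulae}
The \emph{energy} of a stationary graph with pressures $p_i$ is
\[
E=L-\sum_i p_iA_i .
\]
The first variation formula $dL=\sum p_i\,dA_i$ \cite[\S1.2]{CR} shows that,
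along a smooth family of stationary graphs,
\begin{equation}
\label{eq:dE}
dE=-\sum_i A_i\,dp_i .
\end{equation}

\subsection{Potentials}
\label{sub:pot}
We recall a known way of encoding stationary graphs, see \cite{mouk}, \cite{MN}.
Let $\QQ$ be the space of functions $\phi(x)=\gamma+y\cdot x-\frac p2|x|^2$ on
$\rr^2$, and call $p$ the pressure of $\phi$. The bilinear form
\[
\langle\phi,\tilde\phi\rangle=y\cdot\tilde y+\gamma\tilde p+\tilde\gamma p
=\nabla\phi\cdot\nabla\tilde\phi+p\tilde\phi+\tilde p\phi
\]
has signature $(3,1)$. A M\"obius map $M$ acts isometrically on $\QQ$ by
$\phi\mapsto(\phi\circ M)/|M'|$.

Each edge in $C_{ij}$ determines a unit vector of $\QQ$, with pressure $p_i-p_j$,
which vanishes on the edge and has gradient $N_{ij}$ there. At an interior
vertex, the cyclic sum of the three functions has zero value, gradient and
pressure, so it vanishes identically. Since $D$ is simply connected, we can give
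each component $\Om$ a \emph{potential} $\phi_\Om\in\QQ$, with the pressure of
$\Om$, so that the function of any edge between $\Om$ and $\Om'$ is
$\phi_\Om-\phi_{\Om'}$.

Let $V=(1-|x|^2)/2$. Chords are the geodesics of the hyperbolic metric $|dx|/V$.
The hyperbolic curvature of an edge with function $\phi$ is
$\langle\phi,V\rangle$. Hence, if two edges at a vertex are geodesic, so is the
third. Starting from $\ptl D$, we see that all the edges of a stationary tree are
geodesic.

\subsection{Existence and regularity}
We rely on the following two results.

\begin{theorem}[{\cite{morgan}, \cite[Theorem~1.7]{CR}}]
\label{te:reg}
Every least-length partition of $D$ with given positive areas is, up to null
sets, determined by a stationary graph.
\end{theorem}

Such a graph will be called \emph{minimizing}.

\begin{theorem}[{\cite[Introduction and Theorem~4.1]{CR}}]
\label{te:three}
A minimizing graph is a chord if $n=2$, and a standard graph if $n=3$.
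\end{theorem}

\subsection{Some properties of minimizing graphs}

\begin{lemma}
\label{le:props}
A minimizing graph is connected and meets $\ptl D$. Each component meets $\ptl D$
in at most one arc, and two components share at most one edge.
\end{lemma}

\begin{proof}
The graph is connected by \cite[Lemma~1.9]{CR}, and this gives the assertion on
boundary arcs. If it missed $\ptl D$, we could translate it until it touches
$\ptl D$, contradicting Theorem~\ref{te:reg}.

For the last claim we use the sliding argument of \cite{foisy}. Suppose that
$\Om$ and $\Om'$ share two edges. Both lie on the circle or line
$\{\phi_\Om=\phi_{\Om'}\}$. Some simple closed curve in the open disk crosses
each of them once and meets the graph nowhere else. Slide the part of the graph
enclosed by this curve rigidly along that circle or line, lengthening one of the
two edges and shortening the other. Length and areas do not change. At the first
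new contact we obtain a minimizer that violates Theorem~\ref{te:reg}.
\end{proof}

\begin{lemma}
\label{le:types}
A minimizing graph with four connected regions is an H-graph or has the type of
Figure~\ref{fig:graphs}(b).
\end{lemma}

\begin{proof}
The plane cubic graph $C\cup\ptl D$ is connected and has five faces, the exterior
of $D$ included. Its dual has five vertices and nine edges, and it is simple by
Lemma~\ref{le:props}. So the dual is $K_5$ minus an edge, which has only one
embedding in the sphere. If the two nonadjacent faces are regions, we get an
H-graph. If one of them is the exterior, we get Figure~\ref{fig:graphs}(b).
\end{proof}

\section{Trees with given pressures}
\label{sec:trees}

Let $c=\cosh r$, where $r$ is the hyperbolic distance to the origin. Then
$V=1/(1+c)$, and $c''=c$ along a geodesic parametrized by hyperbolic arc length
$\sigma$. The equation $\langle\phi,V\rangle=0$ says that the Euclidean curvature
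of a chord is the derivative of $c$ in the direction of its hyperbolic unit
normal.

It follows that any three geodesic rays at $120$ degrees form a standard graph.
The edge $C_{ij}$ leaves the vertex $v$ in the direction
$(N_{ik}+N_{jk})/\sqrt3$. So, along this edge,
\begin{equation}
\label{eq:c}
c(\sigma)=c(v)\cosh\sigma+\frac{p_i+p_j-2p_k}{\sqrt3}\,\sinh\sigma .
\end{equation}
On a complete geodesic, $c'$ increases from $-\infty$ to $+\infty$. Hence, once
the chord containing $C_{ij}$ is fixed and oriented, the value of $p_k$
determines $v$. We recover the fact \cite[Proposition~3.2]{CR} that there is
exactly one standard graph with given pressures, up to isometries of $D$.

Let $S(h)$ be the area of the side of a chord that has pressure $h$ when the
other side has pressure $0$. Let $T(p_k-p_i,p_k-p_j)$ be the area of $R_k$ in a
standard graph. We define the \emph{weight} of a geodesic arc $\Gamma$ by
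\[
w(\Gamma)=\int_\Gamma\Big(\frac1{c^2}-\frac1{(1+c)^2}\Big)\,d\sigma ,
\]
and we put $w_{ij}=w(C_{ij})$. The integrand is a positive decreasing function of
$c$. So \eqref{eq:c} gives, in a standard graph,
\begin{equation}
\label{eq:wmono}
w_{kj}\ge w_{ki}\qquad\text{whenever } p_i\ge p_j .
\end{equation}

\begin{lemma}
\label{le:weights}
In a standard graph, $\ptl A_i/\ptl p_k=w_{ik}$ for $i\ne k$. A chord of
curvature $h$ has weight $-S'(h)$.
\end{lemma}

\begin{proof}
Put $c_0=c(v)$. Increase $p_k$ at unit rate, keeping the chord through $C_{ij}$
fixed. By \eqref{eq:c}, the sector $R_k$ shrinks by a hyperbolic translation
along this chord, with speed $2/(\sqrt3\,c_0)$. The normal speed on $C_{ik}$ is a
Jacobi field with value $1/c_0$ and zero derivative at $v$, so it equals
$\cosh\sigma/c_0$. The Euclidean area element is $(1+c)^{-2}$ times the
hyperbolic one. Therefore
\[
\frac{\ptl A_i}{\ptl p_k}=\int_0^\infty\frac{\cosh\sigma}{c_0(1+c)^2}\,d\sigma .
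\]
Since $c\cosh\sigma-c'\sinh\sigma=c_0$, we have
\[
\frac{d}{d\sigma}\,\frac{\sinh\sigma}{c_0\,c\,(1+c)}
=\frac1{c^2}-\frac1{(1+c)^2}-\frac{\cosh\sigma}{c_0(1+c)^2}.
\]
The differentiated function vanishes at $0$ and at $\infty$, which proves the
first claim. For the second, translate the chord along the diameter perpendicular
to it, and apply the same computation to each of its halves.
\end{proof}

Let $G_2$ and $G_3$ be the energies of the chord and of the standard graph. They
are smooth symmetric functions of the pressures. We define
\[
g(q;p,p')=G_3(q,p,p')-G_2(p,p').
\]
This is the energy added by inserting a triangle of pressure $q$ at the boundary
end of an edge between pressures $p$ and $p'$. As $q\to\infty$ the triangle
shrinks to a point and its area is $O(q^{-2})$, so $g\to0$. By \eqref{eq:dE},
\begin{equation}
\label{eq:g}
g(q;p,p')=\int_q^\infty T(u-p,u-p')\,du>0,
\qquad\text{and likewise}\qquad G_2(h,0)=\int_h^\infty S>0 .
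\end{equation}
Also by \eqref{eq:dE}, $\ptl g/\ptl p$ is the area that the triangle takes from
the side of pressure $p$. Thus \emph{$g$ is strictly increasing in $p$ and in
$p'$}.

For $p\in\rr^4$ we set
\[
G(p)=G_2(p_3,p_4)+g(p_1;p_3,p_4)+g(p_2;p_3,p_4).
\]
We say that $p$ is \emph{ordered} if $p_1\ge p_2\ge p_3\ge p_4$. We denote by
$\GG(p)$ the value of $G$ at the ordered rearrangement of $p$.

\begin{proposition}
\label{prop:H}
An H-graph with pressures $p$ and triangles $R_1$, $R_2$ exists if and only if
$p_1+p_2>p_3+p_4$. It is unique up to isometries of $D$, and we call it $H(p)$.
Its energy is $G(p)$, its areas are $A_i=-\ptl G/\ptl p_i$, and
\[
\ptl A_i/\ptl p_j=w_{ij}\qquad(i\ne j),
\]
where $w_{12}=0$. On the half-space $p_1+p_2>p_3+p_4$, the function $G$ is convex
and the areas $(A_1,\dots,A_4)$ determine $p$ up to an additive constant.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the chord containing $C_{34}$, oriented from $R_1$ to $R_2$. By
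\eqref{eq:c}, the vertices of $R_1$ and $R_2$ must be the points of $\Gamma$
where $\sqrt3\,c'$ equals $p_3+p_4-2p_1$ and $2p_2-p_3-p_4$, respectively. They
come in the right order exactly when $p_1+p_2>p_3+p_4$. In that case the two
sectors are disjoint, because a geodesic perpendicular to $\Gamma$ separates
them. This gives existence, uniqueness and the value of the energy.

The areas of $H(p)$ are those of the two standard graphs at its vertices, added
together, minus those of $\Gamma$. The two edges between $R_3$ and $R_4$ in these
standard graphs cover $\Gamma$ and overlap in $C_{34}$. So Lemma~\ref{le:weights}
gives the derivatives of the areas. Since the areas do not change when a constant
is added to $p$, we get
\[
D^2G(u,u)=\sum_{i<j}w_{ij}(u_i-u_j)^2 .
\]
This is positive unless $u$ is constant, and the last assertion follows.
\end{proof}

\begin{lemma}
\label{le:order}
We have $G\ge\GG$ on $\rr^4$, with equality exactly when
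$\min\{p_1,p_2\}\ge\max\{p_3,p_4\}$.
\end{lemma}

\begin{proof}
The function $G$ is symmetric in $p_1,p_2$ and in $p_3,p_4$. If $p_1<p_3$, then
exchanging $p_1$ and $p_3$ in $G=G_3(p_1,p_3,p_4)+g(p_2;p_3,p_4)$ preserves the
first term and strictly decreases the second. Repeating such exchanges, we reach
the ordered rearrangement.
\end{proof}

Let $\Sigma=\{a\in[0,\pi]^4:\sum a_i=\pi\}$. For $a\in\Sigma$ we define
\begin{equation}
\label{eq:J}
J(a)=\inf_{p\in\rr^4}\big(\GG(p)+p\cdot a\big).
\end{equation}
The expression in brackets does not change when a constant is added to $p$. If
$\min p_i=0$, then $\GG(p)>0$ by \eqref{eq:g}. So $J$ is finite, and it is
symmetric, concave and upper semicontinuous.

\begin{proposition}
\label{prop:J}
Let $a\in\Sigma$.
\begin{itemize}
\item[(i)] If $0<a_1\le a_2\le a_3\le a_4$, then the infimum in \eqref{eq:J} is
attained at an ordered $p$, which is unique up to an additive constant. The graph
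$H(p)$ exists, and it has areas $a$ and length $J(a)$. In particular, $I\le J$ in
the interior of $\Sigma$.
\item[(ii)] If some $a_i$ vanishes, then $I(a)\ge J(a)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) With the normalization $\min p_i=0$, the function $\GG(p)+p\cdot a$ is
continuous and coercive. So it has a minimum point, which we may take to be
ordered by the rearrangement inequality.

Let $p$ be any ordered minimum point. It is not constant, because the derivative
at $0$ in the direction $(1,0,0,0)$ is $a_1-T(0,0)\le\pi/4-\pi/3<0$. Hence
$p_1+p_2>p_3+p_4$. By Lemma~\ref{le:order}, $p$ also minimizes the smooth
function $G(p)+p\cdot a$. So $H(p)$ has areas $a$, and its length is
$G(p)+p\cdot a=J(a)$. Uniqueness follows from Proposition~\ref{prop:H}.

(ii) By Theorem~\ref{te:three}, a minimizing graph is standard, a chord, or
empty. Use its pressures in \eqref{eq:J} and let the remaining ones tend to
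$+\infty$, one after another. By \eqref{eq:g}, $\GG(p)+p\cdot a$ tends to the
length of the graph.
\end{proof}

\section{A bound on the differences of pressure}
\label{sec:bound}

Put $f(t)=I(t,\pi-t)$ for $0\le t\le\pi/2$, and $f(t)=2$ for $\pi/2\le t\le\pi$.
A chord of curvature $h=\cot\alpha>0$ cuts off an arc of $\ptl D$ of length
$2\alpha$, and
\begin{equation}
\label{eq:chord}
S(h)=\alpha+\Big(\frac\pi2-\alpha\Big)\tan^2\alpha-\tan\alpha,\qquad
f(S(h))=(\pi-2\alpha)\tan\alpha=\frac{2\arctan h}{h}.
\end{equation}
Since $f'(S(h))=h$, the function $f$ is concave and nondecreasing, and it is
$C^1$ for $t>0$. Notice that $t\le S(h)$ implies $h\le f'(t)$.

\begin{lemma}
\label{le:f}
The function $f(t)/\sqrt t$ is decreasing, and for $0<s\le\pi/2$
\[
f(2s)\le\sqrt2\,f(s)-\frac{4(2-\sqrt2)}{3\pi}\,s .
\]
\end{lemma}

\begin{proof}
Let $t=S(\cot\alpha)$ and $\beta=\pi/2-\alpha$. Then
\[
\frac{dt}{d\alpha}=2\sin\alpha\;\frac{\beta-\sin\beta\cos\beta}{\sin^3\beta}
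=2\sin\alpha\int_0^1\frac{2u^2\,du}{\sqrt{1-u^2\sin^2\beta}}\le\pi\alpha ,
\]
so $t\le\pi\alpha^2/2$. By \eqref{eq:chord},
\[
f(t)-2tf'(t)=2(1-\alpha\cot\alpha)\ge\frac23\,\alpha^2\ge\frac{4t}{3\pi}.
\]
The inequality between the first and last terms is clear for $\pi/2\le t\le\pi$
as well. Thus $(f/\sqrt t)'\le-2/(3\pi\sqrt t)$, and we integrate from $s$ to
$2s$.
\end{proof}

Consider now a standard graph with pressures $(h,0,0)$, where $h=\cot\alpha>0$.
Let $2\omega$ be the length of the arc of $\ptl D$ in the region of pressure $h$,
and let $\theta$ be the angle through which each curved edge turns. The centre of
such an edge is at distance $1/\cos\alpha$ from the origin. It lies across the
axis of symmetry, at distance $\frac12\tan\alpha$ from it. Together with the
Gauss--Bonnet theorem, this gives
\begin{equation}
\label{eq:omega}
\omega=\alpha-\arcsin\big(\tfrac12\sin\alpha\big),\qquad
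\theta=\frac\pi3-\omega .
\end{equation}

\begin{lemma}
\label{le:T}
If $h_1,h_2\ge0$ and $t=T(h_1,h_2)$, then $\frac12(h_1+h_2)\le\frac23f'(t)$.
\end{lemma}

\begin{proof}
Let $h=\frac12(h_1+h_2)$, which we may assume to be positive. By
Lemma~\ref{le:weights} and \eqref{eq:wmono}, $T$ does not increase when its two
arguments move apart with fixed sum. So $t\le T(h,h)\le\pi/3$.

With $h=\cot\alpha$, the function $\omega-\frac23\arctan(\frac23\tan\alpha)$
tends to $0$ at both ends of $(0,\pi/2)$. Writing $u=\cos\alpha$, its derivative
with respect to $\alpha$ is
\[
\frac{5u^2}{4+5u^2}-\frac{u}{\sqrt{3+u^2}},
\]
which has the sign of $35u^2-16$. So the function first increases and then
decreases, and it is positive. This means that $\theta\le\frac23\arctan(\frac32h)$.
The region of area $T(h,h)$ has perimeter $2\theta/h$ in the open disk, and hence
\[
f(T(h,h))\le\frac{2\theta}h\le f\big(S(\tfrac32h)\big).
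\]
As $f$ is strictly increasing on $[0,\pi/2]$, we conclude that
$t\le S(\frac32h)$.
\end{proof}

\begin{lemma}
\label{le:d}
If $p$ is ordered and the areas of $H(p)$ satisfy $A_4\le A_2+A_3$, then
$p_3-p_4<3/5$.
\end{lemma}

\begin{proof}
Assume that $d=p_3-p_4>0$, and let $\Psi=A_4-A_3-A_2$. By
Proposition~\ref{prop:H} and \eqref{eq:wmono},
\[
\frac{\ptl\Psi}{\ptl p_1}=w_{14}-w_{13}\ge0,\qquad
\frac{\ptl\Psi}{\ptl p_2}=2w_{24}\ge0,\qquad
-\frac{\ptl\Psi}{\ptl p_4}=w_{14}+2w_{24}+2w_{34}.
\]
Lowering $p_1$ and $p_2$ to $p_3$, we get $\Psi(p)\ge\Psi(0,0,0,-d)$.

In $H(0,0,0,-u)$ with $u>0$, formula \eqref{eq:c} shows that $c$ initially
decreases along $C_{14}$. So this edge contains half of a chord of curvature $u$,
and $w_{14}=w_{24}\ge-S'(u)/2$. As $u\to0$, the areas tend to
$(\pi/3,\pi/3,\pi/6,\pi/6)$. Integrating in $u$,
\[
0\ge\Psi(p)\ge-\frac\pi3+\frac32\Big(\frac\pi2-S(d)\Big).
\]
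Hence $S(d)\ge5\pi/18>0.872$. On the other hand, $S$ is decreasing and
\[
S(\tfrac35)=\arctan\tfrac53+\tfrac{25}9\arctan\tfrac35-\tfrac53<0.865 .\qedhere
\]
\end{proof}

We can now prove the main estimate. We denote by $e_1,\dots,e_4$ the canonical
basis of $\rr^4$, and by $x_+$ the positive part of $x$.

\begin{proposition}
\label{prop:key}
Let $a$ be an interior point of $\Sigma$, and let $0<s\le a_i/2$. Then
\[
\sum_{j\ne i}\big(J(a)-J(a-se_i+se_j)\big)_+<f(s).
\]
\end{proposition}

\begin{proof}
As functions of $s$, the left side is convex, the right side is concave, and both
vanish at $0$. So it suffices to treat $s=a_i/2$. Choose $k\ne i$ so that $a_k$
is the largest of the other three areas.

Fix $j\ne i$. For $t\in[s,2s]$ let $b=b(t)=a-(2s-t)(e_i-e_j)$, so that $b_i=t$.
Rearrange $b$ increasingly and take the H-graph given by
Proposition~\ref{prop:J}. Let $q_1\ge\dots\ge q_4$ be its pressures and
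$A_1\le\dots\le A_4$ its areas. Each index $m$ of $b$ occupies one of the
\emph{positions} $1,\dots,4$ in this graph, and we write $p_m$ for the pressure
in that position. By \eqref{eq:J}, $p_i-p_j$ is a supergradient at $t$ of the
concave function $J(b(t))$. Therefore
\begin{equation}
\label{eq:int}
J(a)-J(a-se_i+se_j)=\int_s^{2s}(p_i-p_j)\,dt .
\end{equation}

If $i$ is not in position $4$, its region is adjacent to the one in position $4$,
and it lies on one side of the chord through their common edge. So
$t\le S(p_i-q_4)$. Hence, whatever the position of $i$,
\begin{equation}
\label{eq:b1}
p_i-p_j\le p_i-q_4\le f'(t).
\end{equation}
If $i$ is in position $1$ or $2$, Lemma~\ref{le:T} also gives
\begin{equation}
\label{eq:b2}
p_i-\tfrac12(q_3+q_4)\le\tfrac23f'(t).
\end{equation}

We claim that
\begin{equation}
\label{eq:b3}
p_i-p_j\le\tfrac23f'(t)+\tfrac3{10}\qquad\text{if } j\ne k .
\end{equation}
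We may assume that $p_i>p_j$. If $j$ is not in position $4$, then $p_j\ge q_3$
and $i$ is in position $1$ or $2$, so \eqref{eq:b2} proves the claim. If $j$ is
in position $4$, then
\[
A_4=b_j\le a_j+s\le b_k+b_i\le A_2+A_3 ,
\]
and $d=q_3-q_4<3/5$ by Lemma~\ref{le:d}. When $i$ is in position $1$ or $2$, we
get \eqref{eq:b3} by adding $d/2$ to \eqref{eq:b2}. When $i$ is in position $3$,
we have $p_i-p_j=d\le\frac12f'(t)+\frac3{10}$ by \eqref{eq:b1}. The claim is
proved.

Now we insert in \eqref{eq:int} the bound \eqref{eq:b1} for $j=k$, and the bound
\eqref{eq:b3} for the other two indices. These bounds are nonnegative. By
Lemma~\ref{le:f}, the sum in the statement is at most
\begin{align*}
\frac73\big(f(2s)-f(s)\big)+\frac35\,s
&\le\frac73(\sqrt2-1)f(s)+\Big(\frac35-\frac{28(2-\sqrt2)}{9\pi}\Big)s\\
&\le0.967\,f(s)+0.02\,s .
\end{align*}
This is less than $f(s)$, because $f(s)\ge4s/\pi>s$ by concavity.
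\end{proof}

\section{Non-minimizing configurations}
\label{sec:non}

We first discard disconnected regions.

\begin{proposition}
\label{prop:conn}
Suppose that $I-J$ attains its minimum over $\Sigma$ at an interior point $a$.
Then every minimizing graph with areas $a$ has connected regions.
\end{proposition}

\begin{proof}
If $R_i$ is disconnected, it has a component $\Om$ of area $0<s\le a_i/2$. For
$j\ne i$, let $\ell_j$ be the length of the common boundary of $\Om$ and $R_j$.
Transferring $\Om$ to $R_j$ produces a partition with areas $a^j=a-se_i+se_j$ and
length $I(a)-\ell_j$. Thus
\[
\ell_j\le I(a)-I(a^j)\le J(a)-J(a^j).
\]
The sum of the three lengths $\ell_j$ is the perimeter of $\Om$ in the open disk,
which is at least $f(s)$. This contradicts Proposition~\ref{prop:key}.
\end{proof}

Next we deal with the interior triangle. The first step of the proof is a form of
the decoration lemma for planar foams \cite{BW}, \cite{mouk}.

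\begin{proposition}
\label{prop:triangle}
A stationary graph $C$ of the type of Figure~\ref{fig:graphs}(b), with areas $a$,
has length greater than $J(a)$.
\end{proposition}

\begin{proof}
Let $R_1$ be the interior region, and label the others so that
$p_2\ge p_3\ge p_4$. Take potentials $\phi_1,\dots,\phi_4$, normalized together
with the pressures by $\phi_2+\phi_3+\phi_4=0$. All their differences are unit
vectors.

\emph{Step 1: shrinking the triangle.} The functions $\phi_2,\phi_3,\phi_4$ span
a positive definite plane in $V^\perp$, so they have a common zero $v$ in the
open disk. Move $v$ to the origin by a M\"obius automorphism of $D$. The
potentials become
\[
\phi_j=y_j\cdot x\quad(j=2,3,4),\qquad
\phi_1=\frac{\lambda}{3}-\frac{|x|^2}{2\lambda},
\]
where the $y_j$ are the vertices of a unit equilateral triangle centred at $0$,
and $\lambda\ne0$. Indeed, $\phi_1$ is orthogonal to the plane above, and
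$\langle\phi_1,\phi_1\rangle=2/3$.

For $\{j,k,l\}=\{2,3,4\}$, the edge $C_{jk}$ lies on the diameter through
$u_l=-\sqrt3\,y_l$, and it ends at $u_l$ or $-u_l$. Changing this sign reverses
the order in which $R_j$ and $R_k$ are met along $\ptl D$. Since each of the
three regions meets $\ptl D$ in one arc, the three signs agree, and the cyclic
order of the endpoints forces them to be positive. At the other end of $C_{jk}$,
the function $\phi_j-\phi_1$ vanishes and increases in the direction $u_l$. This
point is therefore $\lambda u_l/\sqrt3$. If $\lambda<0$, the three edges would
cross at the origin. So $\lambda>0$, and
\begin{equation}
\label{eq:R1}
R_1=\{x\in\rr^2:\phi_1>\phi_j\text{ for } j=2,3,4\}
\end{equation}
is a Reuleaux triangle centred at $0$.

Let $\lambda$ decrease to $0$ and undo the M\"obius map. We obtain a family of
stationary graphs satisfying \eqref{eq:R1}, in which $\phi_2,\phi_3,\phi_4$ are
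fixed and, in complex notation,
\[
\phi_1=\kappa\lambda\,|1-\bar vx|^2-\kappa'\lambda^{-1}|x-v|^2
\]
for some constants $\kappa,\kappa'>0$. The pressure
$q=2\kappa'/\lambda-2\kappa\lambda|v|^2$ of $R_1$ increases from $p_1$ to
$+\infty$, and its area $A_1(q)$ is $O(\lambda^2)$. So the energy tends to that
of a standard graph, and \eqref{eq:dE} gives
\begin{equation}
\label{eq:EC}
E(C)=G_3(p_2,p_3,p_4)+\int_{p_1}^\infty A_1(q)\,dq .
\end{equation}

\emph{Step 2: the interior triangle contains half of a lens.} Fix $q$, and put
$n_j=\phi_1-\phi_j$ and $k_j=q-p_j$, so that $k_2\le k_3\le k_4$. The
Gauss--Bonnet theorem for $R_1$ gives $k_4>0$. Hence
$\Lambda=\{n_3>0,\ n_4>0\}$ is a bounded lens with angles of $120$ degrees.

Choose Euclidean coordinates in which its vertices are $(\pm\varepsilon,0)$. The
functions $(\varepsilon^2-|x|^2)/(2\varepsilon)$ and $x_2$ form an orthonormal
basis of the span of $n_3$ and $n_4$. Its orthogonal complement is spanned by
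$x_1$ and $U=(\varepsilon^2+|x|^2)/(2\varepsilon)$, which are orthogonal and have
squared norms $1$ and $-1$. Since $\langle n_i,n_j\rangle=1/2$ for $i\ne j$,
\[
n_2=\tfrac13(n_3+n_4)+\mu x_1+\eta U,\qquad \mu^2-\eta^2=\tfrac23 .
\]
The squared norm of $n_3+n_4$ is $3$, so $\varepsilon(k_3+k_4)\le\sqrt3$.
Comparing pressures, we find
\[
\eta=\varepsilon\Big(\frac{k_3+k_4}3-k_2\Big)
\ge-\frac{\varepsilon(k_3+k_4)}6\ge-\frac{\sqrt3}6 .
\]
The functions $(n_3+n_4)/\sqrt3$ and $n_3-n_4$ form another orthonormal basis of
the same span. So, on $\Lambda$,
\[
U^2-x_1^2=\Big(\frac{\varepsilon^2-|x|^2}{2\varepsilon}\Big)^2+x_2^2
=\tfrac13(n_3+n_4)^2+(n_3-n_4)^2\le\tfrac43(n_3+n_4)^2 .
\]
It follows that $n_3+n_4\ge\frac{\sqrt3}2(U-|x_1|)$, and then
$n_2\ge\mu x_1-\frac{\sqrt3}6|x_1|$ on $\Lambda$. As $|\mu|>\sqrt3/6$, the half
of $\Lambda$ where $\mu x_1>0$ is contained in $R_1$. Hence
$A_1(q)\ge\frac12\operatorname{area}(\Lambda)$.

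\emph{Step 3: comparison with a boundary triangle.} In the standard graph with
pressures $(q,p_3,p_4)$, the first region and its image under inversion in
$\ptl D$ form a lens congruent to $\Lambda$. This inversion increases the area of
subsets of $D$, so
\[
T(q-p_3,q-p_4)<\tfrac12\operatorname{area}(\Lambda)\le A_1(q).
\]
From \eqref{eq:EC}, \eqref{eq:g} and Lemma~\ref{le:order} we obtain
$E(C)>G(p)\ge\GG(p)$. Hence the length $E(C)+p\cdot a$ is greater than $J(a)$.
\end{proof}

\section{Proof of the theorem}
\label{sec:proof}

\begin{theorem}
\label{te:main}
Let $0<a_1\le a_2\le a_3\le a_4$ add up to $\pi$. Up to isometries of $D$, there
is exactly one H-graph with these areas whose triangles enclose $a_1$ and $a_2$.
It is the only least-length partition of $D$ into four regions, connected or not,
of areas $a_1,\dots,a_4$. Moreover, $I(a)=J(a)$. In particular, the isoperimetric
profile for four positive areas is concave.
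\end{theorem}

\begin{proof}
The graph exists by Proposition~\ref{prop:J} and is unique by
Proposition~\ref{prop:H}.

The function $I-J$ is lower semicontinuous, so it attains its minimum at some
$b\in\Sigma$. Suppose that this minimum is negative. Then $b$ is an interior
point, by Proposition~\ref{prop:J}(ii). A minimizing graph with areas $b$ has
connected regions by Proposition~\ref{prop:conn}. By Lemma~\ref{le:types} and
Proposition~\ref{prop:triangle}, it is an H-graph $H(p)$, after relabelling. Its
length is $G(p)+p\cdot b$, which is at least $J(b)$ by Lemma~\ref{le:order}. This
is a contradiction.

So $I\ge J$ on $\Sigma$. By Proposition~\ref{prop:J}(i), $I=J$ in the interior,
and every interior point is a minimum point of $I-J$.

Now let $C$ be any minimizing graph with areas $a$. The same argument shows that
$C=H(p)$, where we may assume that $p_1\ge p_2$ and $p_3\ge p_4$. Its area vector
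$A$ is a permutation of $a$, and
\[
J(a)=G(p)+p\cdot A\ge\GG(p)+p\cdot A\ge J(A)=J(a).
\]
By Lemma~\ref{le:order}, $p$ is ordered. Then $p\cdot A\ge p\cdot a$ by the
rearrangement inequality, so $p$ attains the infimum that defines $J(a)$.
Proposition~\ref{prop:J}(i) identifies $C$ with the graph in the statement.
\end{proof}

\section{Five or more regions}
\label{sec:five}

We now show that Theorem~\ref{te:main} completes the range of $n$ for which
minimizing graphs are always trees. We need a lower bound for the energy of an
arbitrary tree.

\begin{lemma}
\label{le:tree}
If the components of a stationary tree have pressures $p_1\ge\dots\ge p_N$, then
\[
E\ge G_2(p_{N-1},p_N)+\sum_{m\le N-2}g(p_m;p_{N-1},p_N).
\]
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=2$ being trivial. If $N>2$, some interior
vertex has two edges that reach $\ptl D$. They bound a triangle, of pressure $q$.
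Delete these two edges and prolong the third one to $\ptl D$. We get a stationary
tree with $N-1$ components. Let $z\ge z'$ be its two lowest pressures. By the
monotonicity of $g$, the energy has dropped by at least $g(q;z,z')$. If $q\ge z$,
the induction hypothesis gives the result. If $q<z$, we use in addition that
\[
G_2(z,z')+g(q;z,z')=G_2(q,z')+g(z;q,z'),\qquad
g(\,\cdot\,;z,z')\ge g(\,\cdot\,;q,z').\qedhere
\]
\end{proof}

\begin{theorem}
\label{te:five}
For every $n\ge5$ there is a nonempty open set of area vectors for which no
minimizing graph is a tree. For these areas, every minimizing graph has a
component that does not touch $\ptl D$.
\end{theorem}

\begin{proof}
Consider the standard graph with pressures $(h,0,0)$, $h>0$, and let $\rho$ be
the Euclidean distance from its vertex to the origin. Write its length as
$2+\delta$, and let $\tau=T(h,h)$. With $\omega$ and $\theta$ as in
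\eqref{eq:omega},
\[
h=\frac{\sqrt3\,\rho}{1-\rho^2},\qquad
\tau=\omega-\rho\sin\omega+\frac{\theta-\sin\theta}{h^2},\qquad
\delta=\frac{2\theta}h-1+\rho .
\]
We need two of these graphs. Their data, rounded to five decimals, are
\[
\begin{array}{c|ccccc}
m&\rho_m&h_m&\omega_m&\tau_m&\delta_m\\ \hline
1&0.7&2.37732&0.20307&0.07901&0.41015\\
2&0.155&0.27508&0.79932&0.72165&0.95727
\end{array}
\]

Let $t=0.08$ and $b=(\pi-t)/4$. We claim that a stationary tree whose components
all have area at most $b$ is longer than $4.324$. Such a tree has at least five
components. Let $q_0\ge q_1\ge\dots\ge q_4=0$ be the five lowest of their
pressures, and put $q=(q_1,\dots,q_4)$. The bound on the areas gives
$\sum p_iA_i\ge tq_0+b(q_1+q_2+q_3)$. By Lemma~\ref{le:tree},
\begin{equation}
\label{eq:low}
L\ge\big(g(q_0;0,0)+tq_0\big)+\big(G(q)+b(q_1+q_2+q_3)\big).
\end{equation}

The function $g(\,\cdot\,;0,0)$ is convex, and its tangent line at $h_1$ is
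$u\mapsto\delta_1-\tau_1u$. As $\tau_1<t$, the first bracket in \eqref{eq:low} is
at least $\delta_1$. Similarly, by Proposition~\ref{prop:H}, $G(q)$ lies above
the tangent plane of $G$ at $(h_2,h_2,0,0)$:
\[
G(q)\ge2+2\delta_2-\tau_2(q_1+q_2)-\big(\tfrac\pi2-\tau_2\big)q_3 .
\]
We have $b>\tau_2$ and $q_1+q_2\ge2q_3$. So the second bracket is at least
$2+2\delta_2+(3b-\frac\pi2-\tau_2)\,q_3$, where $3b-\frac\pi2>0.725>\tau_2$.
Hence $L\ge2+2\delta_2+\delta_1>4.324$, as claimed.

Now take the graph of Figure~\ref{fig:graphs}(c), with four radial segments and a
centred square bounded by four arcs of radius $R$ and angle $\pi/6$. Put
$k=\pi/3+1-\sqrt3<0.3152$. The square has area $kR^2$, and the graph has length
$4+2kR$. If $kR^2=0.081$, the five areas are less than $b$ and the length is less
than $4.32$. These strict inequalities persist if we add $n-5$ very small round
regions, and if we then perturb the areas slightly. For such areas a minimizing
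graph cannot be a tree. Being connected, it contains a cycle, and this cycle
encloses a component.
\end{proof}

The configuration proposed for five regions in \cite[Conjecture~5.3]{CR} is a
tree, so that conjecture is false. The one proposed for six regions in
\cite[Conjecture~5.4]{CR} is an interior pentagon surrounded by five boundary
regions. Its failure for some areas was observed numerically in \cite{HC}, and it
has a short proof.

\begin{proposition}
If three of six areas equal $\varepsilon$, the other three equal
$\pi/3-\varepsilon$, and $\varepsilon>0$ is small, then an interior pentagon
surrounded by five boundary regions is not minimizing.
\end{proposition}

\begin{proof}
Three radii and three small circles give a partition of length
$3+O(\sqrt\varepsilon)$. In the pentagonal configuration, either a large region
is the interior one, or two large regions are not adjacent. So its length is at
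least the minimum of $2\sqrt{\pi(\pi/3-\varepsilon)}$ and
$2f(\pi/3-\varepsilon)$. By Lemma~\ref{le:f}, $f(\pi/3)\ge2\sqrt{2/3}$. Hence
both numbers exceed $3.2$ for small $\varepsilon$.
\end{proof}

\section{Final remarks}

Ca\~nete and Ritor\'e also conjectured that the regions of a minimizing graph are
connected for every $n$ \cite[Conjecture~5.1]{CR}. Theorem~\ref{te:main} proves
this for $n=4$. We have not been able to prove or disprove it for $n\ge5$.

Two obstacles appear already for five regions. First, the sum in
Proposition~\ref{prop:key} acquires a fourth term, for which our estimate leaves
no room. Second, by Theorem~\ref{te:five}, the function $J$ can no longer be built
from trees alone. That theorem does not identify the minimizing graphs, but it
suggests the following corrected conjecture.

\begin{conjecture}
A minimizing graph for five given areas has connected regions, and it is either a
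tree or of the type of Figure~\ref{fig:graphs}(c).
\end{conjecture}

\end{document}
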